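\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Zhang's inequality for $L_p$ projection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Zhang's inequality, simplices have the smallest polar projection body among
convex bodies of given volume. We prove the $L_p$ counterpart of this fact for
centered convex bodies, for all $p$ in an interval around $2$ that does not
depend on the dimension. In the same interval simplices have the largest $L_p$
projection body, a statement which is false for $p=1$. For the Euclidean
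higher-order projection bodies of large order, the first result holds for every
$1\le p\le2$. In all cases simplices are the only extremal bodies.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subseteq\R^n$ be a convex body with the origin in its interior, with
support function $h_K$ and surface area measure $S_K$. For $p\ge1$, the
\textit{polar $L_p$ projection body} $\Pi_p^*(K)$ of Lutwak, Yang and Zhang
\cite{LYZ1} is, in a convenient normalization, the unit ball of the norm
\begin{equation}\label{eq:def}
\Vert x\Vert_{\Pi_p^*(K)}
=\left(\frac1{n|K|}\int_{S^{n-1}}|\langle x,v\rangle|^p\,h_K(v)^{1-p}\,dS_K(v)\right)^{1/p},
\qquad x\in\R^n.
\end{equation}
Its polar body is the \textit{$L_p$ projection body} $\Pi_p(K)$. We write
$|\cdot|$ for volume in the appropriate dimension and for the Euclidean norm.
We call $K$ \textit{centered} if its centroid is the origin, and $\Delta$ stands
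for a centered $n$-dimensional simplex.

The quantities $|\Pi_p^*(K)|/|K|$ and $|K||\Pi_p(K)|$ are invariant under
invertible linear maps. Ellipsoids centered at the origin maximize the first
one, by Petty \cite{P} for $p=1$ and by \cite{LYZ1} for $p>1$. Much less is
known in the reverse direction. For $p=1$, \textit{Zhang's inequality} \cite{Z}
reads
$$
\frac{|\Pi_1^*(K)|}{|K|}\ge\frac{|\Pi_1^*(\Delta)|}{|\Delta|}=\frac1{2^n}\binom{2n}{n}.
$$
It was extended to log-concave functions in \cite{ABG}, and Li and Huang
\cite{LH} recently found its sharp form for centrally symmetric bodies. For
$p>1$ the position of the origin has to be restricted. If $p=2$, then
$\Pi_2^*(K)$ is an ellipsoid, and simplices are extremal when the origin is the
John point \cite{LYZ2} or the centroid (see \cite{SW}). We do not know of any
other $p$ for which the minimum was known in all dimensions.

Maximizing $|K||\Pi_1(K)|$ is \textit{Schneider's projection problem} \cite{S}.
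Brannen \cite{Br} conjectured that simplices are its solution, but a product of
two $10$-dimensional simplices does better \cite{O}.

We solve both reverse problems, in all dimensions, for an interval of exponents.

\begin{thm}\label{thm:main}
There is an absolute constant $\eps_0>0$ with the following property. If
$n\ge2$, $|p-2|\le\eps_0$ and $K\subseteq\R^n$ is a centered convex body, then
$$
\frac{|\Pi_p^*(K)|}{|K|}\ge\frac{|\Pi_p^*(\Delta)|}{|\Delta|}
\qquad\text{and}\qquad
|K||\Pi_p(K)|\le|\Delta||\Pi_p(\Delta)|.
$$
In each inequality, equality holds if and only if $K$ is a simplex.
\end{thm}

The range of exponents grows in the higher-order theory of Haddad, Langharst,
Putterman, Roysdon and Ye \cite{HLPRY}. For $m\ge1$, let
$\Pi^*_{p,m}(K)\subseteq\R^{n\times m}$ be defined by \eqref{eq:def}, with $x$
an $n\times m$ matrix and $|x^Tv|$ in place of $|\langle x,v\rangle|$. Up to a
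dilation, this is their polar $(L^p,Q)$ projection body for $Q=B_2^m$.

\begin{thm}\label{thm:higher}
There is an absolute constant $\eps_0>0$ with the following property. Let
$n\ge2$, $m\ge1$ and
\begin{equation}\label{eq:range}
\max\{1,\,2-\eps_0m\}\le p\le2+\eps_0.
\end{equation}
Then every centered convex body $K\subseteq\R^n$ satisfies
$$
\frac{|\Pi_{p,m}^*(K)|}{|K|^m}\ge\frac{|\Pi_{p,m}^*(\Delta)|}{|\Delta|^m},
$$
with equality if and only if $K$ is a simplex. In particular, if
$m\ge1/\eps_0$, this holds for all $1\le p\le2$.
\end{thm}

\begin{rmk}
Let $N=n+1$, let $E\subseteq\R^N$ be the hyperplane orthogonal to
$\one=(1,\dots,1)$, and let $1/p+1/q=1$. The extremal values in
Theorem~\ref{thm:main} are
$$
\frac{|\Pi_p^*(\Delta)|}{|\Delta|}=\frac{n!}{N^{n/q+1/2}}\,|B_p^N\cap E|,
\qquad
|\Delta||\Pi_p(\Delta)|=\frac{N^{n/q+1/2}}{n!}\,|P_EB_q^N|,
$$
where $P_E$ is the orthogonal projection onto $E$.
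\end{rmk}

\begin{rmk}
We fall short of the full range of $p$. The constant $\eps_0$ given by the proof
is very small, and we have not computed it. For the second inequality in
Theorem~\ref{thm:main} some restriction is necessary: by \cite{O} and
continuity, it fails in $\R^{20}$ for $p$ close to $1$. We expect the first one
to hold for all $p\ge1$. Since $\Pi_p^*(K)\to K\cap(-K)$ as $p\to\infty$, that
would imply the open conjecture of F\'ary and R\'edei \cite{FR} that simplices
minimize $\max_x|K\cap(x-K)|/|K|$.
\end{rmk}

The paper is organized as follows. Section~\ref{sec:prelim} contains the
notation and the estimates which do not involve $K$. The main one is a
Khinchin-type inequality for two random vectors attached to the simplex. Its
error term is proportional to $|p-2|$ and vanishes to second order at the facet
normals.

In Section~\ref{sec:proof} we prove the inequalities. Following Ball \cite{Ba},
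we pass to the cone over $K$, and Lewis' position \cite{Le} turns the normals of
$K$ into an isotropic measure. We then establish two facts with constants
independent of the dimension. First, the volume of $K$ decreases exponentially
with a quantity that measures how far the normals are from being orthogonal.
Here we adapt to the exponential distribution the Gaussian transport argument
that Li and Huang \cite[Section 2]{LH} used for symmetric bodies, which belongs
to the line of Barthe's work \cite{Bar}. Second, the same quantity controls the
distance from the normals to an orthonormal basis, which we find by
determinantal sampling. This step is close in spirit to de la Salle's
orthogonalization theorem \cite{dlS}. Estimates of this kind with
dimension-dependent constants are due to B\"or\"oczky and Hug \cite{BH}.

The equality cases are settled in Section~\ref{sec:equality}.

\section{Notation and preliminaries}\label{sec:prelim}

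Throughout, $n\ge2$, $N=n+1$, $e_1,\dots,e_N$ is the canonical basis of $\R^N$
and $E=\one^\perp$. The exponent $p$ satisfies \eqref{eq:range}, where
$\eps_0\le1/32$ will be decreased finitely many times. The letters $c,C$ denote
positive absolute constants, which may change from line to line and remain valid
when $\eps_0$ is decreased. For a random variable, $\Vert\cdot\Vert_r$ is the
$L^r$ norm.

A measure $\sigma$ on $S^{N-1}$ is \textit{isotropic} if
$\int u\otimes u\,d\sigma(u)=I$. Its total mass is then $N$, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bessel}
\Big|\int f(u)\,u\,d\sigma(u)\Big|^2\le\int f^2\,d\sigma.
\end{equation}

We need the following refinement of the Ball--Barthe determinant inequality. We
recall its short proof.

\begin{lemma}[{\cite[Lemma 2.2]{LH}}]\label{lem:gap}
Let $\sigma$ be isotropic, let $\eta$ be a bounded measurable function on
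$S^{N-1}$, and let $\psi(t)=|t|-1+e^{-|t|}$. Then
$$
\log\det\int e^{\eta(u)}u\otimes u\,d\sigma(u)-\int\eta\,d\sigma
\ge\frac12\iint\langle u,v\rangle^2\,\psi(\eta(u)-\eta(v))\,d\sigma(u)\,d\sigma(v).
$$
\end{lemma}

\begin{proof}
We may assume that $\eta\ge0$. Put $M_s=\int e^{\min\{\eta,s\}}u\otimes u\,d\sigma$.
The function $\log\det M_s-\int\min\{\eta,s\}\,d\sigma$ is Lipschitz and
vanishes at $s=0$. For almost every $s$, its derivative is
$\int_{\{\eta>s\}}\langle(e^sM_s^{-1}-I)u,u\rangle\,d\sigma(u)$. Moreover,
$$
e^sM_s^{-1}-I\succeq I-e^{-s}M_s
=\int_{\{\eta<s\}}(1-e^{\eta(v)-s})\,v\otimes v\,d\sigma(v).
$$
Integration in $s$ gives the result.
\end{proof}

We view the elements of $E^m$ as $N\times m$ matrices, and set
$$
\Vert w\Vert_0^p=\sum_{j=1}^N|w^Te_j|^p,\qquad
B_0=\{w\in E^m:\Vert w\Vert_0\le1\}.
$$
Let $W$ be the random element of $E^m$ with density proportional to
$e^{-\Vert w\Vert_0^p}$. When $m=1$, let $W'$ be the random vector in $E$ with
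density proportional to
\begin{equation}\label{eq:Wprime}
e^{-\Vert w\Vert_0^p}\sum_{j=1}^N\prod_{i\ne j}|w_i|^{p-2}.
\end{equation}
Every statement about $W'$ refers to the case $m=1$. These two distributions
allow us to linearize the two volumes in our theorems.

\begin{lemma}\label{lem:linear}
Let $\Vert\cdot\Vert$ be a norm on $E^m$ with unit ball $B$. Then
$$
\left(\frac{|B_0|}{|B|}\right)^{\frac p{nm}}\le\frac{\E\Vert W\Vert^p}{\E\Vert W\Vert_0^p}
\qquad\text{and, if $m=1$,}\qquad
\left(\frac{|B^\circ|}{|B_0^\circ|}\right)^{\frac pn}\le\frac{\E\Vert W'\Vert^p}{\E\Vert W'\Vert_0^p},
$$
where polars are taken in $E$.
\end{lemma}

\begin{proof}
By polar integration, $\Vert W\Vert_0$ is independent of the direction of $W$,
and $|B|/|B_0|=\E(\Vert W\Vert_0/\Vert W\Vert)^{nm}$. Jensen's inequality gives
the first claim.

Let $m=1$ and $\Psi=\Vert\cdot\Vert_0^p$. The map $\nabla\Psi$ is a
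homeomorphism of $E$, smooth on each set where the signs of the coordinates are
fixed, and \eqref{eq:Wprime} is a multiple of $e^{-\Psi}\det\nabla^2\Psi$. The
point $\nabla\Psi(w)$ lies on the boundary of $p\Vert w\Vert_0^{p-1}B_0^\circ$,
with outer normal $w$. So the density of $\nabla\Psi(W')$ depends only on the
norm associated to $B_0^\circ$. Hence $\Vert W'\Vert_0$ is independent of the
direction of $W'$, and this direction has law
$d\nu_0=h_{B_0^\circ}\,dS_{B_0^\circ}/(n|B_0^\circ|)$. By Jensen's inequality and
Minkowski's first inequality,
$$
\frac{\E\Vert W'\Vert^p}{\E\Vert W'\Vert_0^p}
=\int\Big(\frac{h_{B^\circ}}{h_{B_0^\circ}}\Big)^pd\nu_0
\ge\Big(\int\frac{h_{B^\circ}}{h_{B_0^\circ}}\,d\nu_0\Big)^p
\ge\left(\frac{|B^\circ|}{|B_0^\circ|}\right)^{p/n}.\qedhere
$$
\end{proof}

The laws of $W$ and $W'$ are invariant under permutations of $e_1,\dots,e_N$,
and these permutations act irreducibly on $E$. We can therefore rescale either
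of them to a random matrix $V$ such that $\E|V^T\theta|^2=1$ for every unit
vector $\theta\in E$.

\begin{lemma}\label{lem:moments}
Let $V$ be the above rescaling of $W$ or $W'$. Let $\theta,\theta'\in E$ be
orthonormal, and put $X=V^T\theta$, $Y=V^T\theta'$. Then
$$
\big\Vert|X|^2-1\big\Vert_2\le\frac C{\sqrt m},\qquad
\big\Vert|X|^{p-2}-1\big\Vert_2\le\frac{C|p-2|}{\sqrt m},\qquad
\E|X|^{p-4}\langle X,Y\rangle^2\le\frac Cm.
$$
\end{lemma}

\begin{proof}
We will use the elementary inequality
\begin{equation}\label{eq:elem}
|t^a-1|\le|a|\,|\log t|\,(1+t^a),\qquad t>0,\ a\in\R.
\end{equation}
For $m<8$ the third estimate follows from the first two, since its left-hand
side is at most $\Vert|X|^{p-2}\Vert_2\Vert|Y|^2\Vert_2$.

\smallskip
\textit{The case of $W$.} The vector $X\in\R^m$ is log-concave and invariant
under orthogonal maps. So $|X|$ has density $r^{m-1}f(r)$ with $f$ log-concave.
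Put $\Lambda(q)=\log\E|X|^q$. By Borell's theorem \cite{Bo},
$\Lambda(q)-\log\Gamma(m+q)$ is concave on $(-m,\infty)$. Thus
$0\le\Lambda''\le C/m$ on $[-3m/4,\infty)$. Since $\Lambda(0)=\Lambda(2)=0$,
$$
\Lambda(q)\le C(q^2+|q|)/m\qquad\text{for }q\ge-3m/4.
$$
The choice $q=\pm\frac34\sqrt m$ shows that $\Vert\log|X|\Vert_8\le C/\sqrt m$.
Also $\E|X|^{16}\le C$ and, by \eqref{eq:range}, $\E|X|^{4(p-2)}\le C$. Now
\eqref{eq:elem} and H\"older's inequality give the first estimate, even in
$L^4$, and the second one.

Suppose that $m\ge8$. Applying the $L^4$ estimate to the directions
$(\theta\pm\theta')/\sqrt2$ we get
$\Vert\langle X,Y\rangle\Vert_4\le C/\sqrt m$. Moreover $\E|X|^{2p-8}\le C$,
because $2p-8\ge-6\ge-3m/4$. The third estimate follows by the Cauchy--Schwarz
inequality.

\smallskip
\textit{The case of $W'$.} It is enough to prove that
\begin{equation}\label{eq:goal}
\E\langle W',\theta\rangle^4\le C\qquad\text{and}\qquad
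\E|\langle W',\theta\rangle|^{-1/8}\le C.
\end{equation}
Indeed, these bounds place the rescaling factor between two absolute constants,
and then \eqref{eq:elem} applies as before.

Let $\zeta_1,\dots,\zeta_N$ be independent, with densities $g_1$ proportional to
$e^{-|t|^p}$ and $g_2=\dots=g_N$ proportional to $|t|^{p-2}e^{-|t|^p}$. Then $W'$
is a random permutation of $\zeta$ conditioned on $\sum\zeta_i=0$. The densities
$g_i$ depend continuously on $p$ in $L^1((1+t^4)\,dt)$, and
$\Vert g_i(\cdot+h)-g_i\Vert_{L^1}\le C|h|^{7/8}$. Their characteristic
functions therefore satisfy $|\widehat g_i(t)|\le C|t|^{-7/8}$ and, on any fixed
bounded interval, $|\widehat g_i(t)|\le1-c't^2$ with $c'>0$ independent of $p$.
Hence
\begin{equation}\label{eq:fourier}
|\widehat g_i(t)|\le(1+ct^2)^{-3/8},\qquad t\in\R.
\end{equation}

The density of $\sum\zeta_i/\sqrt N$ at the origin is
$\kappa=\frac1{2\pi}\int\prod_i\widehat g_i(\tau/\sqrt N)\,d\tau$. Since
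$N\ge3$, the integrand is bounded in absolute value by $(1+c\tau^2/3)^{-9/8}$.
As the $g_i$ are even, it differs from its value for $p=2$ by at most
$o(1)\tau^2$ when $p\to2$, uniformly in $N$. For $p=2$ we have
$\kappa=\pi^{-1/2}$. Thus $\kappa\ge1/2$ if $\eps_0$ is small enough.

By \eqref{eq:fourier}, the sum of any $n$ of the $\zeta_i$ has density at most
$C/\sqrt n$. So the conditional density of $\zeta_i$ is at most $Cg_i$, and
$\E(W_1')^4\le C$. Expand $\E\langle W',\theta\rangle^4$, use exchangeability,
and express the sums over distinct indices in terms of the power sums of
$\theta$. Because $\sum\theta_i=0$, the result is
$a(\sum\theta_i^2)^2+b\sum\theta_i^4$ with $|a|,|b|\le C\,\E(W_1')^4$. This is
the first bound in \eqref{eq:goal}.

For the second one, put $t_i=s\theta_i+\tau/\sqrt N$, so that
$\sum t_i^2\ge s^2$. The conditional characteristic function of
$\langle\zeta,\theta\rangle$ is
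$\chi(s)=\frac1{2\pi\kappa}\int\prod_i\widehat g_i(t_i)\,d\tau$. By
\eqref{eq:fourier} and H\"older's inequality,
\begin{align*}
|\chi(s)|&\le C(1+cs^2)^{-1/8}\int\prod_i(1+ct_i^2)^{-1/4}\,d\tau\\
&\le C(1+cs^2)^{-1/8}\int(1+c\tau^2/N)^{-N/4}\,d\tau\le C|s|^{-1/4}.
\end{align*}
The same holds for every permutation of $\theta$. Esseen's inequality
$\mathbb P(|U|\le\delta)\le C\delta\int_{-1/\delta}^{1/\delta}|\E e^{isU}|\,ds$
now yields $\mathbb P(|\langle W',\theta\rangle|\le\delta)\le C\delta^{1/4}$,
and \eqref{eq:goal} follows.
\end{proof}

We can now state the Khinchin-type inequality announced in the introduction.

\begin{lemma}\label{lem:khinchin}
Let $V$ be as in Lemma~\ref{lem:moments}, and put $F(u)=\E|V^Tu|^p$ and
$\tau(u)=\frac Nn|P_Eu|^2$. For all $u\in S^{N-1}$ and $1\le j\le N$,
$$
\frac{F(u)}{F(e_j)}\le1+\frac p2\,(\tau(u)-1)+C\eps_0|u-e_j|^2.
$$
\end{lemma}

\begin{proof}
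Let $\theta_0=P_Ee_j/|P_Ee_j|$. Write
$P_Eu=|P_Eu|(\cos\alpha\,\theta_0+\sin\alpha\,\theta_1)$, with $0\le\alpha\le\pi$
and $\theta_1\in E\cap\theta_0^\perp$ a unit vector (take $\alpha=0$ if
$P_Eu=0$). Since $|P_Ee_j|^2=n/N\ge2/3$, we have $\alpha\le4|u-e_j|$ and
$|\tau(u)-1|\le3|u-e_j|$.

Put $X=X(s)=V^T(\cos s\,\theta_0+\sin s\,\theta_1)$, $Y=X'(s)$ and
$f(s)=\E|X(s)|^p$. Almost surely $s\mapsto|X(s)|^p$ has an absolutely continuous
derivative: for $m=1$ because $p>1$, and for $m\ge2$ because $X(s)$ never
vanishes. By Lemma~\ref{lem:moments} and Fubini's theorem, $f'$ is absolutely
continuous. Using $\E|X|^2=\E|Y|^2$, we obtain
$$
f''=p\,\E\big[(|X|^{p-2}-1)(|Y|^2-|X|^2)\big]+p(p-2)\,\E|X|^{p-4}\langle X,Y\rangle^2.
$$
By Lemma~\ref{lem:moments} again, $|f''|\le C|p-2|/m\le C\eps_0$. Also
$f(0)\ge c$, since $\E|X|^2=1$ and $\E|X|^4\le C$.

The number $f'(0)$ is a linear function of $\theta_1$, invariant under the
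permutations that fix $e_j$. These fix no nonzero vector of
$E\cap\theta_0^\perp$, so $f'(0)=0$. As $\tau\le3/2$, we conclude that
$$
\frac{F(u)}{F(e_j)}=\tau(u)^{p/2}\,\frac{f(\alpha)}{f(0)}
\le\tau(u)^{p/2}+C\eps_0|u-e_j|^2.
$$
Finally, $\tau^{p/2}\le1+\frac p2(\tau-1)+(\frac p2-1)_+(\tau-1)^2$. For $p\le2$
this is concavity, and for $p>2$ it follows from the concavity of
$\tau^{p/2-1}$. Since $p-2\le\eps_0$, the proof is complete.
\end{proof}

\section{Proof of the inequalities in Theorems \ref{thm:main} and \ref{thm:higher}}\label{sec:proof}

Fix a centered convex body $K$. We first restate the problem in
$\R^N=\R^n\times\R$. Let $\mathcal C=\{(tx,t):x\in K,\ t\ge0\}$, and let $\mu$ be
the image of the measure $\frac N{n|K|}h_K\,dS_K$ under the map
$v\mapsto\ell=(-v/h_K(v),1)$. Then $\mu$ has mass $N$, its support is a compact
subset of $\R^N\setminus\{0\}$ which spans $\R^N$, and every $\ell\in\supp\mu$
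satisfies $\langle\ell,\cdot\rangle\ge0$ on $\mathcal C$. Put
$y=\int\ell\,d\mu$, which equals $(0,N)$, and
$$
S=\{w\in\mathcal C:\langle y,w\rangle=1\},\qquad
B=\Big\{w\in(y^\perp)^m:\int|w^T\ell|^p\,d\mu(\ell)\le1\Big\}.
$$
Thus $S$ is a translate of $K/N$, and $B=N^{-1/p}\,\Pi^*_{p,m}(K)$.

Let $\xi$ be the random vector with density $e^{-\langle y,w\rangle}/Z$ on
$\mathcal C$. Integration over the sections parallel to $S$ gives
$Z=n!|S|/|y|$. Since $K$ is centered, $\E\xi=(0,1)$, and therefore
\begin{equation}\label{eq:centered}
\langle\ell,\xi\rangle\ge0,\qquad\E\langle\ell,\xi\rangle=1
\qquad\text{for every }\ell\in\supp\mu.
\end{equation}

Replace every $\ell$ by $A\ell$ and $\mathcal C$ by $A^{-T}\mathcal C$, where
$A\in GL_N$. This preserves \eqref{eq:centered}, the relation $Z=n!|S|/|y|$, the
ratio $|B|/|S|^m$ and, for $m=1$, the product $|B^\circ||S|$. Choose $A$ to
minimize $\int|A\ell|^p\,d\mu$ subject to $\det A=1$, and then rescale it. The
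first order condition gives Lewis' position
$$
\int|\ell|^{p-2}\,\ell\otimes\ell\,d\mu=I,
$$
which we assume from now on. By \eqref{eq:centered}, $\ell$ is determined by
$u=\ell/|\ell|$. We may thus regard $\mu$ as a measure on $S^{N-1}$ and $|\ell|$
as a function of $u$. The measure $d\sigma=|\ell|^p\,d\mu$ is isotropic.

If $K=\Delta$, we can take $\mu$ to be the counting measure on
$\{e_1,\dots,e_N\}$. Then $y=\one$, $B=B_0$ and $|S|=s_0:=\sqrt N/n!$.
Consequently,
\begin{equation}\label{eq:ratios}
\frac{|\Pi^*_{p,m}(K)|/|K|^m}{|\Pi^*_{p,m}(\Delta)|/|\Delta|^m}
=\frac{|B|}{|B_0|}\Big(\frac{s_0}{|S|}\Big)^m,
\qquad
\frac{|K||\Pi_p(K)|}{|\Delta||\Pi_p(\Delta)|}=\frac{|B^\circ|}{|B_0^\circ|}\,\frac{|S|}{s_0},
\end{equation}
the second formula being for $m=1$.

Let $\phi(\rho)=\rho\log\rho-\rho+1$. We measure the distance from $K$ to a
simplex by the nonnegative quantities
$$
D=\iint\langle u,v\rangle^2\,(1-\langle u,v\rangle)\,d\sigma(u)\,d\sigma(v),
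\qquad
H=\int\phi(|\ell|^p)\,d\mu=p\int\log|\ell|\,d\sigma.
$$
The two expressions for $H$ agree because $\mu$ and $\sigma$ have the same mass.
The proof rests on two lemmas. The first shows that $D+H$ forces a loss of
volume.

\begin{lemma}\label{lem:volume}
If $\eps_0$ is small enough, then $\log(|S|/s_0)\le-c\,(D+H)$.
\end{lemma}

\begin{proof}
We have $|S|/s_0=Z|y|/\sqrt N$, and we estimate the two factors separately.

\smallskip
\textit{Step 1: $\log Z\le-H/p-cD$.} Let $G$ be a standard Gaussian vector in
$\R^N$, and let $\nabla\Phi$ be the Brenier map carrying $G$ to $\xi$. The
Monge--Amp\`ere equation holds almost everywhere for the Alexandrov Hessian of
the convex function $\Phi$ \cite{Mc}. Writing $h$ for differential entropy, it
gives
\begin{equation}\label{eq:MA}
\E\log\det\nabla^2\Phi(G)=h(\xi)-h(G)=N+\log Z-h(G).
\end{equation}

Let $\gamma$ be the standard Gaussian density on $\R$, and set
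$T(t)=\int_t^\infty\gamma$ and $\omega=T/\gamma$. Fix $u\in\supp\sigma$. On
almost every line parallel to $u$, the function $k=\partial_u\Phi$ is
nondecreasing and, by \eqref{eq:centered}, nonnegative. Hence
$$
\int\omega k'\gamma\,dt\le\int T\,dk=\int(k-k(-\infty))\,\gamma\,dt\le\int k\gamma\,dt.
$$
Averaging over these lines and using \eqref{eq:centered},
$$
\E\big[\omega(\langle G,u\rangle)\,\langle\nabla^2\Phi(G)u,u\rangle\big]
\le\E\langle u,\xi\rangle=1/|\ell|.
$$
So the random matrix $M=\int|\ell|\,\omega(\langle G,u\rangle)\,u\otimes u\,d\sigma$
satisfies $\E\tr(M\nabla^2\Phi(G))\le N$. The inequality $\log t\le t-1$,
applied to the eigenvalues of $M\nabla^2\Phi(G)$, yields
\begin{equation}\label{eq:amgm}
\E\log\det M+\E\log\det\nabla^2\Phi(G)\le0.
\end{equation}
The first expectation is finite since $|\log\omega(t)|\le C(1+t^2)$.

We apply Lemma~\ref{lem:gap} to
$\eta(u)=\log|\ell|+\log\omega(\langle G,u\rangle)$. As $T(G_1)$ is uniform on
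$(0,1)$, we have $\E\log\omega(G_1)=h(G_1)-1$, and so
$$
\E\int\eta\,d\sigma=H/p+h(G)-N.
$$
For fixed $u,v$, the variable $\eta(u)-\eta(v)$ is a constant plus the symmetric
random variable $U=\log\omega(\langle G,u\rangle)-\log\omega(\langle G,v\rangle)$.
Since $\psi$ is even and convex, $\E\psi(\eta(u)-\eta(v))\ge\E\psi(U)$.

The pair $(\langle G,u\rangle,\langle G,v\rangle)$ has the law of
$(aG_1+bG_2,\,aG_1-bG_2)$, where $a^2+b^2=1$ and $2b^2=1-\langle u,v\rangle$.
The derivative of $\log\omega$ is negative and continuous. Thus $|U|\ge c|b|$
when $|G_1|\le1$ and $1/2\le|G_2|\le1$, and consequently
$\E\psi(U)\ge c(1-\langle u,v\rangle)$. We obtain
$$
\E\log\det M\ge H/p+h(G)-N+cD.
$$
Together with \eqref{eq:MA} and \eqref{eq:amgm}, this completes Step 1.

\smallskip
\textit{Step 2: $|y|\le\sqrt N\,(1+H/6)$.} Note that
$y=\int|\ell|^{1-p}u\,d\sigma$. If $p\le2$, then \eqref{eq:bessel} and Jensen's
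inequality give $|y|^2\le\int|\ell|^{2-p}\,d\mu\le N$.

Let $p>2$, and put $\rho=|\ell|^p$, $s=1-2/p\le\eps_0$ and $\delta=10^{-6}$. On
$\{\rho<\delta\}$ we have $\phi(\rho)\ge1/2$ and $|\ell|\le10^{-2}$. So this set
contributes to $y$ a vector of length at most $H/50$. For $\rho\ge\delta$, a
comparison of second derivatives shows that
$$
\rho^{-s}\le1-s(\rho-1)+2s\delta^{-2}\phi(\rho),
$$
and the right-hand side is positive for $\rho<\delta$. By \eqref{eq:bessel}, the
contribution of $\{\rho\ge\delta\}$ has squared length at most
$$
\int_{\{\rho\ge\delta\}}\rho^{-s}\,d\mu\le N+2s\delta^{-2}H.
$$
This proves Step 2 when $\eps_0\le\delta^2/10$.

\smallskip
Since $p\le3$, the two steps give $\log(|S|/s_0)\le-H/6-cD$.
\end{proof}

The second lemma shows that $D+H$ controls the distance from $\sigma$ to an
orthonormal basis which is symmetrically placed around $y$.

\begin{lemma}\label{lem:round}
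There is an orthonormal basis $o_1,\dots,o_N$ of $\R^N$ such that $\sum_jo_j$ is
a positive multiple of $y$ and
$$
\int\min_j|u-o_j|^2\,d\sigma(u)\le C(D+H).
$$
\end{lemma}

\begin{proof}
\textit{Step 1: choice of $N$ points.} Pick $v_1,\dots,v_N$ at random, with
density $\det(v_1,\dots,v_N)^2/N!$ with respect to $\sigma^{\otimes N}$.
Integrating out the other points with the help of isotropy, one finds that
$$
\E\sum_jf(v_j)=\int f\,d\sigma,\qquad
\E\sum_{i\ne j}f(v_i,v_j)=\iint f(v,v')\,(1-\langle v,v'\rangle^2)\,d\sigma(v)\,d\sigma(v').
$$
Fix $u\in S^{N-1}$, and write $r=\langle u,v\rangle$,
$\beta(u)=\int r^2(1-r)\,d\sigma(v)$ and $A_u=\{v:r\ge1/2\}$. Since
$\int r^2\,d\sigma(v)=1$,
$$
1-2\beta(u)\le\sigma(A_u)\le4,\qquad
\int_{A_u}|u-v|^2\,d\sigma(v)\le8\beta(u).
$$
Let $k$ be the number of indices $j$ with $v_j\in A_u$. From
$1-\langle v,v'\rangle^2\le2|u-v|^2+2|u-v'|^2$ we get
$\E k(k-1)\le128\beta(u)$. Hence
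$$
\mathbb P(k=0)\le1-\E k+\tfrac12\E k(k-1)\le66\beta(u),\qquad
\E\sum_{v_j\in A_u}|u-v_j|^2\le8\beta(u).
$$
Now integrate in $u$, and note that $\int\beta\,d\sigma=D$. We find points
$v_1,\dots,v_N$ and a partition $U_0,U_1,\dots,U_N$ of the sphere, with
$U_j\subseteq A_{v_j}$ for $j\ge1$, such that
\begin{equation}\label{eq:cells}
\sigma(U_0)+\sum_{j=1}^N\int_{U_j}|u-v_j|^2\,d\sigma(u)\le74D.
\end{equation}
Since $\sigma(U_j)\le4$ for $j\ge1$, any unit vectors $o_1,\dots,o_N$ satisfy
\begin{equation}\label{eq:transfer}
\int\min_j|u-o_j|^2\,d\sigma\le CD+8\sum_j|o_j-v_j|^2.
\end{equation}

\smallskip
\textit{Step 2: orthogonalization.} Put $Q_j=\int_{U_j}u\otimes u\,d\sigma$ and
$\alpha_j=\langle Q_jv_j,v_j\rangle\le1$. By \eqref{eq:cells},
$\sum_j\alpha_j\ge N-74D$. Let $b_j=Q_jv_j/\sqrt{\alpha_j}$, or $b_j=0$ if
$\alpha_j=0$. The Cauchy--Schwarz inequality gives $b_j\otimes b_j\preceq Q_j$,
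so $\sum_jb_j\otimes b_j\preceq I$. Thus the matrix with columns $b_j$ is a
contraction, and hence an average of orthogonal matrices. Since
$$
\sum_j\langle b_j,v_j\rangle=\sum_j\sqrt{\alpha_j}\ge N-74D,
$$
there is an orthonormal basis $o'_1,\dots,o'_N$ with
$\sum_j|o_j'-v_j|^2\le148D$.

\smallskip
\textit{Step 3: alignment with $y$.} Let $z=\sum_jo_j'$, so that $|z|^2=N$ and
$\langle o_j',z\rangle=1$. By isotropy, \eqref{eq:bessel} and
\eqref{eq:transfer},
$$
\Big|\int u\,d\sigma-z\Big|^2\le\int(1-\langle u,z\rangle)^2\,d\sigma
\le N\int\min_j|u-o_j'|^2\,d\sigma\le CND.
$$
As $|\ell|$ lies between $1$ and $|\ell|^p$, Pinsker's inequality gives
$$
\Big|y-\int u\,d\sigma\Big|\le\int\big|1-|\ell|^p\big|\,d\mu\le\sqrt{2NH}.
$$
Therefore $|y-z|^2\le CN(D+H)$. Let $R$ be a rotation in a single two-dimensional
plane which takes $z/|z|$ to $y/|y|$, and set $o_j=Ro_j'$. Then
$$
\sum_j|o_j-o_j'|^2=2\Big|\frac z{|z|}-\frac y{|y|}\Big|^2\le\frac{8|y-z|^2}N\le C(D+H),
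$$
and \eqref{eq:transfer} finishes the proof.
\end{proof}

\begin{proof}[Proof of the inequalities of Theorems \ref{thm:main} and \ref{thm:higher}]
After an orthogonal change of coordinates, the basis in Lemma~\ref{lem:round} is
$e_1,\dots,e_N$. Then $y^\perp=E$, and $B$ is the unit ball of the norm
$\Vert w\Vert=(\int|w^Tu|^p\,d\sigma)^{1/p}$ on $E^m$.

Let $V$, $F$ and $\tau$ be as in Lemma~\ref{lem:khinchin}. By symmetry, $F(e_j)$
does not depend on $j$, and by isotropy $\int\tau\,d\sigma=N$. So the linear
term in Lemma~\ref{lem:khinchin} has integral zero. Using that lemma with the
$e_j$ nearest to $u$, and then Lemma~\ref{lem:round}, we obtain
$$
\frac{\E\Vert V\Vert^p}{\E\Vert V\Vert_0^p}
=\frac1N\int\frac{F(u)}{F(e_1)}\,d\sigma(u)\le1+\frac{C\eps_0}N\,(D+H).
$$
By Lemma~\ref{lem:linear},
$$
\frac1m\log\frac{|B_0|}{|B|}\le C\eps_0(D+H)
\qquad\text{and, if $m=1$,}\qquad
\log\frac{|B^\circ|}{|B_0^\circ|}\le C\eps_0(D+H).
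$$
Finally, choose $\eps_0$ so that $C\eps_0$ is at most half the constant in
Lemma~\ref{lem:volume}. That lemma and \eqref{eq:ratios} give
\begin{equation}\label{eq:final1}
\frac{|\Pi^*_{p,m}(K)|}{|K|^m}\ge e^{cm(D+H)}\,\frac{|\Pi^*_{p,m}(\Delta)|}{|\Delta|^m}
\end{equation}
and, when $|p-2|\le\eps_0$,
\begin{equation}\label{eq:final2}
|K||\Pi_p(K)|\le e^{-c(D+H)}\,|\Delta||\Pi_p(\Delta)|.
\end{equation}
Since $D,H\ge0$ and $\Pi^*_{p,1}=\Pi_p^*$, all three inequalities follow.
\end{proof}

\section{Characterization of the equality in Theorems \ref{thm:main} and \ref{thm:higher}}\label{sec:equality}

By \eqref{eq:final1} and \eqref{eq:final2}, equality in any of the three
inequalities forces $D=0$. It remains to identify the bodies with this property.

\begin{lemma}\label{lem:equality}
If $D=0$, then $K$ is a simplex.
\end{lemma}

\begin{proof}
The function $\langle u,v\rangle^2(1-\langle u,v\rangle)$ is continuous and
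nonnegative, so it vanishes on $\supp\sigma\times\supp\sigma$. Thus distinct
points of $\supp\sigma$ are orthogonal, and there are at most $N$ of them. These
points correspond bijectively to those of $\supp S_K$. Since $K$ is the
intersection of its supporting half-spaces with normals in $\supp S_K$, it is a
convex body bounded by at most $n+1$ hyperplanes. Hence it is a simplex.
\end{proof}

Conversely, every centered simplex is a linear image of $\Delta$, and so it
gives equality in the three inequalities. This completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:higher}.

\end{document}
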